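\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\oR}{\overline{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\inr}{int}
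\DeclareMathOperator{\id}{id}

\title[An untwisted link spectral sequence for instantons]{An untwisted link spectral sequence for instantons, graded by first homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every framed link $L$ in a balanced sutured manifold $(M,\ga)$, we construct a spectral sequence from the sutured instanton homologies of the surgeries on $L$ to $SHI(M,\ga)$, with no extra bundle on either side. It is graded by the quotient of $H_1(M;\Z)$ by the components of $L$, torsion included, and it is an invariant of $(M,\ga,L)$. In particular, it respects the grading of an arbitrary surface modulo twice the greatest common divisor of its intersection numbers with the components of $L$, and this modulus is optimal. This strengthens a theorem of Tang and Ye, in which the target is twisted by a bundle dual to $L$, the surfaces must avoid $L$, and the dependence on choices is left open.
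\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Floer's exact triangle \cite{Flo90,BD95} compares the instanton homology of a $3$-manifold with that of two surgeries on a framed knot. Applied at the chain level to all components of a framed link, it produces a hypercube of chain complexes, and the cube filtration then gives a spectral sequence. Such spectral sequences are due to Ozsv\'ath--Szab\'o \cite{OS05} in Heegaard Floer theory, to Bloom \cite{Blo11} in monopole theory, and to Scaduto \cite{Sca15} in instanton theory.

The instanton version differs from the other two in two ways. First, one of the three manifolds in the triangle carries a modified $SO(3)$-bundle. Second, the chain complexes do not split along spin$^c$ structures. The usual substitute is the eigendecomposition of the operators $\mu(S)$ associated to surfaces, which cannot see torsion in first homology.

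Let $(M,\ga)$ be a balanced sutured manifold, and let $SHI(M,\ga)$ be the sutured instanton homology of Kronheimer--Mrowka \cite{KM10}, with coefficients in $\C$. Admissible surfaces in $M$ give it a multi-grading \cite{Li21,GL23}. We follow \cite[\S4.1]{TY26} in indexing this \emph{surface grading} by even integers. For a framed link $L=K_1\cup\dots\cup K_n$ in $\inr M$ and $\ep\in\{0,1\}^n$, write $M_\ep(L)$ for the result of surgery with coefficients $\ep$. Tang--Ye \cite[Theorem 1.1]{TY26} constructed a spectral sequence
\begin{equation}\label{eq:TY}
\bigoplus_{\ep\in\{0,1\}^n}SHI(M_\ep(L),\ga)\Longrightarrow SHI(M,\ga)_L
\end{equation}
that preserves the gradings of admissible surfaces \emph{disjoint from $L$}. See \cite{GZ} for an earlier construction with $n=2$ and without surface gradings.

The subscript in \eqref{eq:TY} records a change of bundle along $L$, and it matters. If $M$ is $S^1\times S^2$ minus a ball, with one suture, and $L=S^1\times\pt$, then $SHI(M,\ga)_L=0$ while $SHI(M,\ga)\cong\C^2$. Moreover, the dependence of \eqref{eq:TY} on the closure and on the chain-level $\mu$-operators is left open in \cite[Remark 1.3]{TY26}.

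In this paper we remove the twisting, drop the hypothesis on the surfaces, and prove invariance. Put
\[
G=H_1(M;\Z)/\langle[K_1],\dots,[K_n]\rangle .
\]
This group is also the quotient of $H_1(M_\ep(L);\Z)$ by the cores of the surgery tori. A \emph{shift} of a grading means a translation by an element of the grading group.

\begin{theorem}\label{thm:main}
Let $L$ be any framed link in a balanced sutured manifold $(M,\ga)$. There is a hypercube $C(M,\ga,L)=\bigoplus_{a\in G}C^a$ whose cube filtration gives a $G$-graded spectral sequence
\[
\bigoplus_{\ep\in\{0,1\}^n}SHI(M_\ep(L),\ga)\Longrightarrow SHI(M,\ga)
\]
with the following properties.
\begin{enumerate}
\item No extra bundle set occurs on either side. The first differential is a signed sum of surgery cobordism maps, taken with a bundle set determined by $L$.
\item Up to isomorphism and shift, the $G$-grading on each group above is pushed forward from a grading by the first homology of the corresponding sutured manifold. The latter grading is an invariant up to isomorphism and shift, and it refines the surface gradings.
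\item Up to homotopy equivalence of hypercubes and one overall shift, $C(M,\ga,L)$ depends only on $(M,\ga,L)$. Hence so do the graded pages $(E_r,d_r)$ for all $r\ge1$.
\end{enumerate}
\end{theorem}

We deduce this from a statement for arbitrary bundles. For $\omega=\varnothing$ it refines \eqref{eq:TY} itself and settles the dependence on choices; see Remark \ref{rem:TY}.

\begin{theorem}\label{thm:twisted}
For every closed $1$-manifold $\omega\subset\inr M\setminus L$, there is a $G$-graded hypercube with spectral sequence
\[
\bigoplus_{\ep\in\{0,1\}^n}SHI(M_\ep(L),\ga)_\omega\Longrightarrow SHI(M,\ga)_{\omega+L},
\]
whose first differential is a signed sum of surgery cobordism maps. It has properties \textup{(2)} and \textup{(3)} of Theorem \ref{thm:main}, with the class of $\omega$ in $H_1(M\setminus L,\pa M;\F)$ added to the data.
\end{theorem}

A surface that meets $L$ need not survive in $M_\ep(L)$, but its class modulo the intersection numbers does. This is where the torsion of $G$ is needed.

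\begin{corollary}\label{cor:surfaces}
Let $S_1,\dots,S_k\subset(M,\ga)$ be admissible surfaces, in any position relative to $L$. Let $\Lambda\subset\Z^k$ be generated by the vectors $(S_1\cdot K_i,\dots,S_k\cdot K_i)$ for $1\le i\le n$. Then the spectral sequences above are graded by $(2\Z)^k/2\Lambda$. Up to isomorphism and shift, the induced grading on the target is the surface multi-grading modulo $2\Lambda$. If the surfaces avoid $L$, then $\Lambda=0$, and each term of the first page also has its surface multi-grading.
\end{corollary}

For one surface $S$ the modulus is $2d$, where $d=\gcd_i(S\cdot K_i)$. Example \ref{ex:sharp} shows that it cannot be improved for any $d\ge1$.

The removal of the twisting is purely homological, so it also applies to framed instanton homology over the integers.

\begin{corollary}\label{cor:framed}
For every framed link $L$ in a closed, connected, oriented $3$-manifold $Y$, there is a spectral sequence
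$\bigoplus_{\ep}I^\sharp(Y_\ep(L);\Z)\Rightarrow I^\sharp(Y;\Z)$
in which all groups are taken with the trivial bundle on $Y_\ep(L)$ and on $Y$.
\end{corollary}

\begin{remark}
We build on several earlier ideas. Baldwin--Sivek \cite[\S2.2]{BS21} removed the bundle from the triangle of a knot by a homological trick, and Scaduto \cite{Sca15} arranged trivial bundles for the cubes of branched double covers. Li--Ye \cite{LY22,LY24} detected torsion classes by removing a knot or tangle, and obtained decompositions of instanton homology associated to that choice. Our Lemmas \ref{lem:congruence} and \ref{lem:vanishing} are variants of the integrality and adjunction arguments in the structure theorem of Baldwin--Sivek \cite[\S5]{BS23}.

Very recently, Baldwin--Li--Sivek--Ye \cite{BLSY26} constructed a differential on the sutured Heegaard Floer complex that computes $SHI$ when $H_2(M;\Z)=0$, and an isomorphism between $SHI$ and $SFH$ is announced in \cite{Pre26}. We use neither. An isomorphism of groups would grade each term separately, whereas our main task is to make all the higher differentials homogeneous.
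\end{remark}

\begin{remark}
The invariance proved here is up to isomorphism. We do not show that the isomorphisms form a transitive system in the sense of \cite{BS15}, and we do not lift the relative gradings to absolute gradings by spin$^c$ structures.
\end{remark}

\section{Sketch of the constructions}

\subsection{The bundle set}
The slopes $0,1,\infty$ on a torus represent the three nonzero classes in its mod $2$ homology, and the triangle twists only the slope $\infty$. The function equal to $0,0,1$ on these classes is a quadratic refinement of the intersection form. It is therefore linear on the boundaries of surfaces in the link exterior. The Poincar\'e dual of this linear function is a bundle set that untwists all $2^n+1$ manifolds at once.

\subsection{Gradings with torsion}
Let $Y$ be a closure and let $\phi\colon H_1(Y)\to A$ be a homomorphism. If $\phi$ kills torsion, the eigenvalues of the $\mu$-operators give an $A$-grading, and cobordisms carrying $\phi$ preserve it. In general we attach $2$-handles to $Y$ until $\phi$ kills torsion, in such a way that the cobordism map is injective, and we pull the grading back. The obstruction to doing so is a linking form, which vanishes for a suitable closure.

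Injectivity on the first page says nothing about higher differentials. We therefore show that the map of hypercubes has a left homotopy inverse. The projections onto the graded pieces are then induced by endomorphisms of the hypercube, and elementary linear algebra turns them into a direct sum decomposition.

\subsection{Organization}
Section \ref{sec:algebra} contains the linear algebra and the choice of bundle set. Section \ref{sec:instanton} states the results that we quote and derives two lemmas on cobordism maps. Section \ref{sec:graded} constructs the graded hypercube of a closed manifold in three steps. Section \ref{sec:sutured} treats closures and proves the results of the introduction. Singular homology has integer coefficients unless otherwise indicated.

\section{Algebraic results}\label{sec:algebra}

\subsection{Decompositions of hypercubes}
A \emph{hypercube} is a finite-dimensional $\Z/2$-graded complex $C=\bigoplus_{\ep\in\{0,1\}^n}C_\ep$ over $\C$ whose differential $D$ is \emph{triangular}: its component $C_\ep\to C_{\ep'}$ vanishes unless $\ep\le\ep'$. A \emph{morphism} is a triangular chain map, of even or odd degree. Homotopies are also required to be triangular, and an \emph{equivalence} is a homotopy equivalence in this sense. The \emph{cube filtration} is the filtration by $\sum\ep_i$. An equivalence induces isomorphisms on the pages $E_r$, $r\ge1$, and on the filtered homology. Every morphism induces a block diagonal map on
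\[
\bH(C)=H(C)\oplus\bigoplus_\ep H(C_\ep).
\]

\begin{lemma}\label{lem:algebra}
Let $C$ and $C'$ be hypercubes.
\begin{enumerate}
\item A morphism that induces an isomorphism on every $H(C_\ep)$ is an equivalence.
\item Suppose $\bH(C)=\bigoplus_aU_a$ is a finite decomposition, and each projection $p_a$ is induced by an even endomorphism of $C$. Then $C$ is isomorphic to a direct sum of hypercubes $\bigoplus_aC^a$ with $\bH(C^a)=U_a$.
\item Let $B$ and $B'$ be direct summands of $C$ and $C'$. If a morphism $C\to C'$ maps $H(B_\ep)$ isomorphically onto $H(B'_\ep)$ for every $\ep$, then $B$ and $B'$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cone has acyclic vertices. If $k$ is the sum of contractions of the vertices, then $Dk+kD$ is triangular with identity diagonal. It is thus an invertible null-homotopic morphism, so the cone is contractible.

(2) Choose distinct numbers $c_a$ and an even endomorphism $T$ inducing $\sum c_ap_a$. The projection $e_a$ onto the generalized $c_a$-eigenspace of $T$ is a polynomial in $T$, so it is a morphism, and it induces $p_a$. The projections for the other eigenvalues induce zero on $\bH(C)$. Add them to one of the $e_a$, so that $\sum e_a=1$. Let $e_a^0$ be the diagonal part of $e_a$. Then $u=\sum e_ae_a^0$ is triangular with identity diagonal, and $ue_a^0=e_au$. Hence $u^{-1}Du$ preserves each $C^a=\bigoplus_\ep e_a^0C_\ep$.

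(3) Compose with the inclusion of $B$ and the projection to $B'$, and apply (1).
\end{proof}

\subsection{The bundle set of a framed link}
Let $M$ be a compact oriented $3$-manifold, possibly closed, and let $L\subset\inr M$ be a framed link with meridians $m_i$ and framings $\ell_i$. Put $M^\circ=M\setminus\inr N(L)$. The manifold $M_\ep(L)$ is obtained by filling along the slopes $\ell_i+\ep_im_i$. Define
\[
Q\colon H_1(\pa N(L);\F)\to\F,\qquad Q\Big(\sum_i x_im_i+y_i\ell_i\Big)=\sum_ix_i(1+y_i).
\]

\begin{lemma}\label{lem:bundle}
There is a closed $1$-manifold $\omega_L\subset\inr M^\circ$ such that $\omega_L\cdot\Sigma=Q(\pa\Sigma)$ for all $\Sigma\in H_2(M^\circ,\pa N(L);\F)$. Its class in $H_1(M^\circ,\pa M;\F)$ is unique. Moreover,
\[
[\omega_L]=0\in H_1(M_\ep(L),\pa M;\F)\ \text{ for all }\ep,\qquad[\omega_L+L]=0\in H_1(M,\pa M;\F).
\]
\end{lemma}

\begin{proof}
We have $Q(v+w)=Q(v)+Q(w)+v\cdot w$. Two transverse surfaces in $M^\circ$ with boundary on $\pa N(L)$ meet in a compact $1$-manifold, so their boundaries meet in an even number of points. Thus $Q\circ\pa$ is linear. By Lefschetz duality it is given by intersection with a unique class in $H_1(M^\circ,\pa M;\F)$. This class pairs trivially with every component of $\pa M$. Its image in $H_0(\pa M;\F)$ is therefore zero, and it is represented by a closed $1$-manifold $\omega_L$.

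A closed surface in $M_\ep(L)$ restricts to a class $\Sigma$ with $\pa\Sigma=\sum y_i(\ell_i+\ep_im_i)$, and $Q$ vanishes on such sums. A closed surface in $M$ restricts to a class $\Sigma$ with $\pa\Sigma=\sum x_im_i$, where $x_i$ is its intersection number with $K_i$. Then $Q(\pa\Sigma)=\sum x_i$ is its intersection number with $L$. The last assertions follow by duality.
\end{proof}

\section{Instanton homology of closed manifolds}\label{sec:instanton}

\subsection{Review of the constructions}\label{subsec:review}
We use instanton homology over $\C$, with the determinant-one gauge group \cite{KM10,KM11,Ye26}. Bundles are specified by \emph{bundle sets}, namely unoriented submanifolds dual to $w_2$. A pair $(Y,\omega)$ is \emph{admissible} if each component of $Y$ contains a closed oriented surface with odd intersection number with $\omega$.

A cobordism $(X,\nu)$ of admissible pairs, each component of which has a nonempty outgoing end, gives maps $I(X,\nu;z)$. Here $z$ is a polynomial in the point class $x$ and in classes of $H_2(X)$, and we omit $z=1$. The maps are defined up to an overall sign. They respect composition and disjoint union, and exchanging the two ends gives the transpose. (In the compositions below, each component of the first cobordism has connected outgoing end.) Inserting a class that comes from an end amounts to composing with its $\mu$-operator. Bundle sets that are homologous mod $2$ are related by a bundle set on $I\times Y$ that induces an isomorphism.

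For connected $Y$, the group $I(Y,\omega)$ is relatively $\Z/8$-graded, and $\mu(\pt)$ has degree $4$ and eigenvalues $\pm2$. Write $I(Y)_2$ for the generalized $2$-eigenspace. For disconnected $Y$, this denotes the tensor product of these spaces over the components. A \emph{triple} $(Y,R,\omega)$ consists of a connected admissible pair and a connected oriented surface $R\subset Y$ of genus $g\ge2$ with $\omega\cdot R$ odd. Let $V(Y)\subset I(Y)_2$ be the generalized $(2g-2)$-eigenspace of $\mu(R)$. A \emph{cobordism of triples} is a connected cobordism in which the two distinguished surfaces are homologous and have equal genus. It maps $V$ to $V$.

We quote four facts.

\smallskip\noindent
\textbf{(I1) Eigenvalues} \cite{Mun99}, \cite[\S7.1--7.2]{KM10}. Let $X$ be connected, with connected outgoing end $Y_1$. Let $\Sigma\subset X$ be a closed connected surface of genus $h\ge1$, with $\Sigma\cdot\Sigma=0$ and $\nu\cdot\Sigma$ odd. There is a nonzero polynomial $P$, whose roots are even integers of absolute value at most $2h-2$, such that the $I(Y_1)_2$-component of $I(X,\nu;\Sigma^kP(\Sigma))$ vanishes for all $k\ge 0$. This is Mu\~noz's computation of the eigenvalues on $I(S^1\times\Sigma)$, applied to the boundary of a neighborhood of $\Sigma$.

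In particular, this bounds the eigenvalues of $\mu(\Sigma)$ on $I(Y)_2$ for a connected surface $\Sigma\subset Y$ with $\omega\cdot\Sigma$ odd. Such classes generate $H_2(Y)$, so every $\mu(S)$ has even integer eigenvalues on $I(Y)_2$.

\smallskip\noindent
\textbf{(I2) Blow-up formula} \cite{FS96}; see \cite[\S5.1]{BS23} for its extension to cobordisms. There are universal series $\mathsf B,\mathsf S\in\Q[x][[t]]$ such that, for the blow-up $\widehat X$ with exceptional sphere $E$ and for $z$ coming from $X$,
\[
I(\widehat X,\nu;e^{tE}z)=\pm I(X,\nu;\mathsf Bz),\qquad I(\widehat X,\nu+E;e^{tE}z)=\pm I(X,\nu;\mathsf Sz).
\]
At $x=2$ they equal $e^{-t^2/2}\cosh t$ and $e^{-t^2/2}\sinh t$, respectively.

\smallskip\noindent
\textbf{(I3) Surgery triangle} \cite{Flo90,BD95,Sca15}. Let $J$ be a knot with meridian $m$ and framing $\ell$, disjoint from $\omega$ and from a surface witnessing admissibility. There is an exact triangle of $2$-handle cobordism maps
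\[
I(Y,\omega)\to I(Y_\ell(J))\to I(Y_{\ell+m}(J))\to I(Y,\omega).
\]
The bundle sets are obtained from $\omega$ by standard modifications near $J$, which we place so that $Y$ is unmodified. The first cobordism is the trace of $(J,\ell)$. The third is the trace of $(J,\ell+m)$ with the opposite orientation.

\smallskip\noindent
\textbf{(I4) Excision} \cite[Theorem 7.7 and Proposition 7.8]{KM10}. Cut two connected admissible pairs $Y$ and $Z$ along connected surfaces of equal genus $h\ge1$, each meeting the bundle set once, and reglue to obtain $Y'$. The excision cobordism $Y\sqcup Z\to Y'$ induces an isomorphism $V(Y)\otimes V(Z)\to V(Y')$ if $h\ge2$ and the cutting surfaces are the distinguished ones. It induces an isomorphism $I(Y)_2\otimes I(Z)_2\to I(Y')_2$ if $h=1$. Moreover, $V(Z)\cong\C$ if $Z$ is a mapping torus with fiber $R$, for any bundle set that is odd on $R$.

\smallskip
We also quote the surgery hypercube, which is the analytic input of \cite{TY26} as well. It is constructed in \cite[\S\S5--6]{Sca15}. For the form below, see \cite[Theorem 1.1, \S7, Theorem 8.21]{Ye26}, in particular Construction 7.11 and Remarks 7.13 and 7.18 there. All links are taken disjoint from the bundle sets and from surfaces witnessing admissibility.

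\begin{theorem}[Scaduto, Ye]\label{thm:cube}
For a framed link $L$ in an admissible pair $(Y,\omega)$ there is a hypercube $C(Y,L)$ with $H(C_\ep)=I(Y_\ep,\omega)$, where $Y_\ep=Y_\ep(L)$, and with total homology $I(Y,\omega+L)$. Its edges induce the surgery cobordism maps up to sign. It has the following properties.
\begin{enumerate}
\item[(H1)] A cobordism $(X,\nu)$ that is a product over $N(L)$ gives a morphism $C(X)$, which induces $\pm I(X_\ep,\nu)$ on the vertices. If $X$ consists of $2$-handles, then $C(X)$ also induces the cobordism map on total homology, up to sign. These morphisms respect composition up to homotopy and sign. Adding a disjoint manifold or cobordism that contains no part of $L$ amounts to tensoring with its instanton chain complex or chain map.
\item[(H2)] If $z$ is a point or a closed oriented surface in $Y\setminus L$, then $\mu(z)$ on $\bH(C(Y,L))$ is induced by an even endomorphism.
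\item[(H3)] For a framed knot $J$ disjoint from $L$, the three cobordisms in \textup{(I3)} give a distinguished triangle in the homotopy category of hypercubes.
\end{enumerate}
\end{theorem}

For a triple with $R\cap L=\varnothing$, the projection of $\bH(C(Y,L))$ onto the sum of the spaces $V$ is a polynomial in $\mu(\pt)$ and $\mu(R)$. By (H2) and Lemma \ref{lem:algebra}, it defines a direct summand $C(Y|R)$. For a cobordism of triples we write $C(X|R)$ for the component of $C(X)$ between these summands.

\subsection{Two lemmas on cobordism maps}

\begin{lemma}\label{lem:congruence}
Let $X\colon Y_0\to Y_1$ be a connected cobordism of admissible pairs, with $Y_1$ connected. Suppose $S_i\in H_2(Y_i)$ satisfy $S_1-S_0\in qH_2(X)$ for some $q\ge1$. Then $I(X,\nu)$ maps the generalized $\la_0$-eigenspace of $\mu(S_0)$ in $I(Y_0)_2$ into the sum of the generalized $\la_1$-eigenspaces of $\mu(S_1)$ with $\la_1\equiv\la_0\pmod{2q}$.
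\end{lemma}

\begin{proof}
Write $S_1-S_0=q\Sigma$, and choose $R\in H_2(Y_1)$ with $\nu\cdot R$ odd. Choose $\delta\in\{0,1\}$ so that $\Sigma'=\Sigma+\delta R$ has odd intersection with $\nu$. Rationally $\Sigma'$ comes from $\pa X$, so $\Sigma'\cdot\Sigma'=0$. Represent it by a connected surface of positive genus.

Let $\Phi$ be the component of $I(X,\nu)$ from the given eigenspace to the joint generalized $(\la_1,\la_R)$-eigenspace of $(\mu(S_1),\mu(R))$ in $I(Y_1)_2$. The same component of $I(X,\nu;\Sigma'^k)$ is $\Delta^k\Phi$, where $\Delta$ is the operator on linear maps between these two spaces given by
\[
\Delta\Psi=q^{-1}\big(\mu(S_1)\Psi-\Psi\mu(S_0)\big)+\delta\mu(R)\Psi .
\]
The only eigenvalue of $\Delta$ is $(\la_1-\la_0)/q+\delta\la_R$. By (I1), $P(\Delta)\Phi=0$. If $\Phi\ne0$, this eigenvalue is therefore an even integer. Since $\la_R$ is even, the lemma follows.
\end{proof}

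\begin{lemma}\label{lem:vanishing}
Let $(N,\nu)$ be a compact connected oriented $4$-manifold with connected admissible boundary. Suppose $N$ contains a closed connected oriented surface $\Sigma$ of genus $h\ge1$ with $\Sigma\cdot\Sigma>2h$. Then the relative invariant $I(N,\nu)\in I(\pa N)$ is zero.
\end{lemma}

\begin{proof}
The relative invariant is homogeneous for the $\Z/8$-grading. The automorphism acting by $e^{\pi ik/4}$ in degree $k$ exchanges the generalized $\pm2$-eigenspaces of $\mu(\pt)$. So it suffices to show that the $I(\pa N)_2$-component $\xi(t)$ of $I(N,\nu;e^{t\Sigma})$ vanishes.

Suppose it does not. Choose $k\ge0$ such that $(\mu(\pt)-2)^k\xi(t)$ is nonzero and is killed by $\mu(\pt)-2$. Applying a suitable linear functional to it gives a nonzero series $f\in\C[[t]]$.

Put $e=\Sigma\cdot\Sigma$ and blow up $e$ points of $\Sigma$. The proper transform $\Sigma-E_1-\dots-E_e$ has genus $h$ and square zero. Let $0\le j\le e$ be such that $j+\nu\cdot\Sigma$ is odd. Then the proper transform has odd intersection with $\nu+E_1+\dots+E_j$. By (I1) and (I2), the series
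\[
f_j(t)=e^{-et^2/2}f(t)\cosh^{e-j}t\,\sinh^jt
\]
is killed by $P(d/dt)$. Hence $f_j$ is a nonzero Laurent polynomial in $u=e^t$ over $\C[t]$, with exponents in $[-(2h-2),2h-2]$.

Let $j_0\le1$ and $j_1\ge e-1$ be the least and greatest permitted values of $j$, and put $d=j_1-j_0$. Then $f_{j_0}\sinh^dt=f_{j_1}\cosh^dt$. As $u+u^{-1}$ and $u-u^{-1}$ are coprime, $(u+u^{-1})^d$ divides $f_{j_0}$. Comparing the ranges of exponents gives $e-2\le d\le2h-2$, a contradiction.
\end{proof}

\section{The graded hypercube}\label{sec:graded}

Fix a finitely generated abelian group $A$. An \emph{$A$-manifold} is a manifold with a homomorphism $\phi$ from its first homology to $A$. An \emph{$A$-cobordism} carries such a homomorphism restricting to those of its ends. By Mayer--Vietoris, $A$-cobordisms can be composed. For a closed oriented $3$-dimensional $A$-manifold $Y$, define
\[
b_Y(\chi,\chi')=\langle\chi'\phi\smile\beta(\chi\phi),[Y]\rangle\in\Q/\Z,\qquad\chi,\chi'\in\Hom(A,\Q/\Z),
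\]
where $\beta\colon H^1(Y;\Q/\Z)\to H^2(Y;\Z)$ is the Bockstein. This form is symmetric, additive under disjoint union, and invariant under $A$-cobordism. It depends only on the restrictions of $\chi$ and $\chi'$ to $\Tors A$.

\begin{definition}
We call $Y$ \emph{isotropic} if $b_Y=0$, and \emph{free} if $\phi$ vanishes on $\Tors H_1(Y)$. A free manifold is isotropic.
\end{definition}

If $\phi$ vanishes on the components of $L$, it extends uniquely over all surgery cobordisms of $L$. Each $Y_\ep$ is then an $A$-manifold, and it is isotropic when $Y$ is.

\subsection{Step I: Resolution}
Fix a decomposition of $A$ into cyclic groups. We call a coordinate of $\phi$ \emph{integral} if it is the reduction of a class in $H^1(Y;\Z)$ that vanishes on each component of $L$. Such a class is dual to a closed oriented surface disjoint from $L$. The $\Z$-valued coordinates are integral. If all coordinates are integral, then $Y$ and all $Y_\ep$ are free.

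\begin{proposition}\label{prop:resolution}
Let $(Y,R,\omega)$ be an isotropic $A$-triple. Let $L$ be a framed link, possibly empty, that avoids $R$ and $\omega$ and whose components lie in $\ker\phi$. There is an $A$-cobordism of triples $X\colon Y\to Y^+$, made of $2$-handles attached away from $L$ and $R$, such that
\begin{enumerate}
\item all coordinates of $\phi$ are integral on $Y^+$;
\item $C(X|R)$ has a left inverse up to homotopy.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi\colon H_1(Y)\to\Z/q$ be a coordinate that is not integral. We attach one handle that gives an $A$-cobordism satisfying (2), makes $\chi$ integral, and keeps the integral coordinates integral. The outgoing end is again isotropic, so the proposition follows by repeating this. By Lemma \ref{lem:algebra}(1), property (2) holds as soon as the composite of $C(X|R)$ with some morphism is an isomorphism on the homology of every vertex.

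\smallskip\noindent\emph{(a) The knot.}
Put $Y^\circ=Y\setminus\inr N(L)$. The class $\chi$ vanishes on $\pa Y^\circ$, so it lifts to $H^1(Y^\circ,\pa Y^\circ;\Z/q)\cong H_2(Y^\circ;\Z/q)$. Thus there are an integral $2$-chain $c$ and a $1$-cycle $J$ in $\inr Y^\circ$ with
\[
\pa c=qJ,\qquad\chi(y)\equiv y\cdot c\pmod q .
\]
Changing $c$ by $q$ times a chain, we may replace $J$ by any homologous cycle in $Y^\circ$. Since $J$ is torsion, $J\cdot R=0$. Since $R$ is connected and nonseparating, we may take $J$ to be a knot disjoint from $R$ and $\omega$.

In $Y$, the class of $J$ is dual to $\pm\beta(\chi)$. Isotropy says that every character of $A$ vanishes on $\phi(J)$, so $\phi(J)=0$. In particular $\ell\cdot c\equiv0\pmod q$ for every framing $\ell$ of $J$. The meridian satisfies $m\cdot c=\pm q$, so there is a framing $\ell_0$ with $\ell_0\cdot c=0$. The rational linking number in $Y^\circ$ of $J$ with $\ell_0+jm$ is $j$. Moreover, $q$ coherently oriented parallel copies of $\ell_0$ bound an embedded oriented surface $S\subset\inr Y^\circ\setminus\inr N(J)$ without closed components.

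\smallskip\noindent\emph{(b) A very negative framing satisfies \textup{(2)}.}
For a large integer $s$, let $\ell=\ell_0+(4-2s)m$, and put $r=2s-5$. Let $X_J$ be the trace of $(J,\ell)$, with the bundle set from (I3). The third cobordism $W$ of the triangle is the trace of $(J,\ell_0-rm)$ with the opposite orientation.

In the boundary of its $2$-handle, $\pa S$ is a torus link of type $(q,qr)$, up to mirror image. This link has a connected Seifert surface of Euler characteristic $q+qr-q^2r$. Capping $S$ with it gives a closed connected surface $\Sigma\subset W$ disjoint from $I\times N(L)$. Its square in the trace is $-q^2r$, so in $W$ we have $\Sigma\cdot\Sigma=q^2r$. If $e(S)$ is the Euler characteristic of $S$, then
\[
\Sigma\cdot\Sigma-2g(\Sigma)=qr+q+e(S)-2 .
\]
For large $s$, after adding a handle to $\Sigma$ if necessary, we get $g(\Sigma)\ge1$ and $\Sigma\cdot\Sigma>2g(\Sigma)$.

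Place a copy of $R$ in a level of $W$ different from that of $S$, so that it misses $\Sigma$. Join it to $\Sigma$ by an arc avoiding $I\times N(L)$, and let $N$ be a regular neighborhood of the union. Then $\pa N$ is connected, and it is admissible because it contains a push-off of $R$. By Lemma \ref{lem:vanishing}, the cycle defined by $N$ in the instanton complex of $\pa N$ is a boundary. Now $W$ is the composite of $(I\times Y_{\ell+m}(J))\sqcup N$ with $W\setminus\inr N$. By (H1), $C(W)$ is null-homotopic. By (H3), $C(X_J)$ has a left inverse up to homotopy. Since the vertex maps preserve $V$, so does $C(X_J|R)$.

\smallskip\noindent\emph{(c) Raising the framing.}
Choose oriented simple closed curves $a,b\subset R$ meeting once. Choose a collar $R\times[1,2]$ of a parallel copy of $R$ that misses $R$, $J$ and $L$. At levels $t_1<\dots<t_{2s+4}$ place curves $b_1,\dots,b_{2s+4}$, namely
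\[
a\ (s\text{ times}),\qquad b\ (\text{twice}),\qquad-a\ (s\text{ times}),\qquad-b\ (\text{twice}).
\]
Their union $B$ bounds a chain in the collar, made of horizontal pieces and the vertical pieces $(b_1+\dots+b_j)\times[t_j,t_{j+1}]$. Intersecting this chain with the upward push-off of $B$ shows that the total self-linking of $B$ in the surface framing is
\[
\pm\sum_{i<j}b_i\cdot b_j=\pm4s\,(a\cdot b).
\]
Exchanging $a$ and $b$ if necessary, we make it $4s$. Give each $b_j$ the framing $-1$ relative to the surface. The total self-linking becomes $4s-(2s+4)=2s-4$. Also, $B$ has linking number zero with $J$.

After $X_J$, attach handles along the $b_j$ one at a time, with the bundle sets from (I3). In each of these triangles the third manifold is obtained by surgery with the surface framing. There $R$ is homologous to a connected surface of genus $g-1\ge1$, so $V=0$ by (I1). Thus each new handle induces an isomorphism on $V$ at every vertex. The whole cobordism $X'$ therefore satisfies (2).

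Slide the handle of $J$ once over each $b_j$, using bands that avoid $R$ and $L$ and are compatible with the orientations. The resulting framed knot $(J',\ell')$ is homologous to $J$ in $Y^\circ$, and its self-linking is $(4-2s)+(2s-4)=0$. Let $X$ be its trace, with the bundle set restricted from $X'$. Then $X'$ is the composite of $X$ with another cobordism of triples that is a product over $N(L)$. By the composition law on the vertices, $X$ satisfies (2).

\smallskip\noindent\emph{(d) The outgoing end.}
Since $\phi(J')=0$, the trace $X$ is an $A$-cobordism. Since $J'$ is torsion, every integral class on $Y$ extends over $X$, so integral coordinates remain integral. Finally, choose $c'\equiv c\pmod q$ in $\inr Y^\circ$ with $\pa c'=qJ'$. Zero self-linking means $\ell'\cdot c'=0$. Intersection with $c'$ is then an integral class on $Y^\circ\setminus J'$ that vanishes on $\ell'$ and on $\pa N(L)$. It extends over $Y_{\ell'}(J')$, vanishes on the components of $L$, and reduces to $\chi$ modulo $q$.
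\end{proof}

\subsection{Step II: Gradings on homology}
Let $Y$ be a free admissible $A$-manifold. By (I1), on a joint generalized eigenspace of the operators $\mu(S)$ in $I(Y)_2$, the eigenvalues have the form $2\,y\cdot S$ for a unique $y\in H_1(Y)/\Tors$. We give this eigenspace degree $\phi(y)\in A$. We call the result the \emph{eigenvalue grading}. It is additive under disjoint union, and it restricts to $V(Y)$ for a triple.

\begin{lemma}\label{lem:free}
Let $X\colon Y_0\to Y_1$ be a connected $A$-cobordism between free admissible pairs, with $Y_1$ connected. Then $I(X,\nu)\colon I(Y_0)_2\to I(Y_1)_2$ has degree zero.
\end{lemma}

\begin{proof}
Let $f\colon A\to\Z/q$ be a homomorphism. By freeness, $f\phi$ lifts to an integral class on $Y_i$, dual to some $S_i\in H_2(Y_i)$. The Poincar\'e dual of $f\phi$ in $H_3(X,\pa X;\Z/q)$ has boundary $\pm(S_1-S_0)$ modulo $q$. Hence $S_1-S_0\in qH_2(X)$. The image under $f$ of the degree is half the eigenvalue of $\mu(S_i)$, modulo $q$. By Lemma \ref{lem:congruence}, it is preserved. The homomorphisms $f$ separate the points of $A$.
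\end{proof}

\begin{proposition}\label{prop:grading}
There is a unique way to give $V(Y)$ an $A$-grading, for all isotropic $A$-triples $Y$, such that free triples have the eigenvalue grading and all $A$-cobordisms of triples induce maps of degree zero. It has the following further properties.
\begin{enumerate}
\item It is compatible with pushing forward along homomorphisms $A\to A'$.
\item Let $X\colon Y_0\sqcup Z\to Y_1$ be a connected $A$-cobordism, where $Y_0,Y_1$ are isotropic triples. Let $\xi$ be a homogeneous element either of $I(Z)_2$ with $Z$ free, or of $V(Z)$ with $Z$ an isotropic triple. If $I(X,\nu)(-\otimes\xi)$ maps $V(Y_0)$ to $V(Y_1)$, then it is homogeneous of degree $\deg\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition \ref{prop:resolution} with $L=\varnothing$ gives an injection $\iota\colon V(Y)\to V(Y^+)$ with $Y^+$ free. Applying it to $-Y$ and transposing gives a surjection $\pi\colon V(Y^-)\to V(Y)$ with $Y^-$ free. Both are induced by $A$-cobordisms of triples. We are forced to put $V(Y)_a=\pi(V(Y^-)_a)$, and these subspaces span $V(Y)$. By Lemma \ref{lem:free}, $\iota\pi$ has degree zero, so $\iota(V(Y)_a)\subset V(Y^+)_a$. Since $\iota$ is injective, the sum of the $V(Y)_a$ is direct, and
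\begin{equation}\label{eq:two}
V(Y)_a=\pi(V(Y^-)_a)=\iota^{-1}(V(Y^+)_a).
\end{equation}
This holds for every choice of $\pi$ and $\iota$, so the grading depends on neither. For free $Y$ we may take both to be the identity.

If $\Phi\colon V(Y_0)\to V(Y_1)$ is induced by an $A$-cobordism of triples, then $\iota_1\Phi\pi_0$ has degree zero by Lemma \ref{lem:free}. By \eqref{eq:two}, so does $\Phi$. The same argument proves (2) when $Z$ is free. In the other case of (2), write $\xi=\pi(\xi^-)$ with $\xi^-\in V(Z^-)$ of the same degree, and precompose with the cobordism $Z^-\to Z$. For (1), note that freeness and isotropy are preserved by pushing forward, so the same $\pi$ can be used for $A'$.
\end{proof}

\subsection{Step III: Grading on the hypercube}

\begin{proposition}\label{prop:split}
In the situation of Proposition \ref{prop:resolution}, there is a decomposition of hypercubes $C(Y|R)\cong\bigoplus_{a\in A}C^a$ with
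\[
H(C^a_\ep)=V(Y_\ep,\omega)_a,\qquad H(C^a)=V(Y,\omega+L)_a .
\]
Each $C^a$ is determined up to equivalence by the first of these conditions.
\end{proposition}

\begin{proof}
Take $X\colon Y\to Y^+$ from Proposition \ref{prop:resolution}. Put $\iota=C(X|R)$, and let $\rho$ be a left homotopy inverse. By (H1) and Proposition \ref{prop:grading}, the map induced by $\iota$ on $\bH$ has degree zero.

Choose closed surfaces $S_j\subset Y^+\setminus L$ dual to integral lifts of the coordinates of $\phi$. The same surfaces are dual to such lifts in every $Y^+_\ep$. On all summands of $\bH(C(Y^+|R))$, the degree is thus read off from the eigenvalues of the $\mu(S_j)$ by the same rule. The projection onto degree $a$ is therefore one polynomial in these commuting operators. By (H2), it is induced by an even endomorphism $p_a^+$ of $C(Y^+|R)$.

If $v\in\bH(C(Y|R))$ has degree $a'$, then $\rho p_a^+\iota(v)$ equals $v$ when $a'=a$ and is zero otherwise. So the even endomorphism $\rho p_a^+\iota$ induces the projection onto degree $a$. Lemma \ref{lem:algebra}(2) gives the decomposition. Lemma \ref{lem:algebra}(3), applied to the identity, gives uniqueness.
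\end{proof}

\section{Sutured instanton homology}\label{sec:sutured}

\subsection{Closures}
We recall the construction of \cite[\S7.4]{KM10}. Choose a connected oriented surface $F$ of positive genus with $\pa F$ identified with $\ga$. Glue $F\times[-1,1]$ to $M$ along the annular neighborhood of $\ga$ to obtain $\wM$. Its boundary consists of two connected surfaces $\oR_\pm$ of the same genus, which we require to be at least $2$. Identifying them by a diffeomorphism $h\colon\oR_+\to\oR_-$ that respects their canonical orientations gives a closed manifold $Y$ containing a surface $R$.

We call the closure \emph{standard} if $h$ is the identity from $T\times\{1\}$ to $T\times\{-1\}$ for a once-punctured torus $T\subset\inr F$. Then $Y$ contains $T\times S^1$. Let $\alpha=\{t\}\times S^1$ for a point $t\in\inr T$, and let $\eta$ be any closed $1$-manifold on a parallel copy of $R$. For a bundle set $\omega\subset\inr M$, we put
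\[
SHI(M,\ga)_\omega=V(Y,\alpha+\eta+\omega).
\]
The group $SHI(M,\ga)$ is the case $\omega=\varnothing$.

\begin{definition}
Let $\psi\colon H_1(M)\to A$ be a homomorphism. A \emph{$\psi$-closure} is a standard closure together with a homomorphism $\phi\colon H_1(Y)\to A$ that restricts to $\psi$, vanishes on $H_1(T\times S^1)$, and makes $Y$ isotropic.
\end{definition}

A homomorphism on $H_1(\wM)$ descends to $Y$ exactly when $h$ identifies its restrictions to $\oR_\pm$. It does so uniquely subject to $\phi(\alpha)=0$. For a closed connected oriented $A$-surface $E$, the \emph{stabilization by $E$} replaces $F$ by $F\#E$ and $h$ by $h\#\id$. We write $E(u,v)$ for a torus with a symplectic basis mapped to $u,v\in A$. The first half of the next proof is the usual argument for the stable classification of surfaces over a group; compare \cite{Liv85}.

\begin{lemma}\label{lem:exist}
For every $\psi$ there is a $\psi$-closure.
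\end{lemma}

\begin{proof}
Start with any $F$. The obstruction to extending $\psi$ over $\wM$ lies in $H^2(F,\pa F;A)=A$ and equals $\pm\psi([\ga])$. It vanishes because $\ga$ bounds in $\pa M$. Choose an extension.

A Heegaard surface of the cobordism $\wM$ is obtained from either of $\oR_\pm$ by adding $k$ handles whose belt circles bound in $\wM$. So there are $u_i^\pm\in A$ and a diffeomorphism of $A$-surfaces
\[
\oR_+\#E(u_1^+,0)\#\cdots\#E(u_k^+,0)\cong\oR_-\#E(u_1^-,0)\#\cdots\#E(u_k^-,0).
\]
Let $E_0=\#_jE(v_j,0)$, where the $v_j$ generate $A$. For any $u=\sum n_jv_j$ we have $E_0\#E(u,0)\cong E_0\#E(0,0)$. Indeed, in the evident symplectic basis $(a_j,b_j),(a,b)$, replace $a$ by $a-\sum n_ja_j$ and $b_j$ by $b_j+n_jb$. Every symplectic change of basis is realized by a diffeomorphism.

Hence $\oR_+\#E\cong\oR_-\#E$ as $A$-surfaces, where $E$ is the sum of $E_0$ and $k$ copies of $E(0,0)$. Replace $F$ by $F\#E$ and use this diffeomorphism as $h$. Isotope $h$ to be the identity on a disk in $F$, and stabilize there by copies of $E(0,0)$ to provide $T$ and genus at least $2$. All conditions now hold, except possibly isotropy.

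Let $u\in A$ satisfy $Nu=0$ with $N\ge1$. Stabilize by $E(u,0)$, and let $a$ be the curve in the new torus with $\phi(a)=u$. If $Y$ denotes the stabilized closure, composing $h$ with the appropriate $N$-fold Dehn twist along $a$ gives the standard closure $Y'=Y_{-1/N}(a)$. Equivalently, $Y'$ is obtained by $N$-surgery on a meridian of $a$, followed by surgery on $a$ with the surface framing. The first surgery gives $Y\#\mathcal L$ for a lens space $\mathcal L$ with linking form $\pm1/N$. Send the generator of $H_1(\mathcal L)$ to $\pm u$, with the sign chosen so that $\phi(a)=0$ in $Y\#\mathcal L$. Then $Y'$ is $A$-cobordant to $Y\sqcup\mathcal L$, so
\[
b_{Y'}(\chi,\chi')=b_Y(\chi,\chi')\pm N\chi(u)\chi'(u),
\]
where $\chi(u)$ and $\chi'(u)$ are lifted to $\frac1N\Z$.

Write $\Tors A=\bigoplus(\Z/q_i)e_i$ with $q_1\mid q_2\mid\cdots$. A symmetric form on the dual group is given by its entries in $\frac1{q_i}\Z/\Z$ at the positions $(i,j)$ with $i\le j$. The pair $(u,N)=(e_i,q_i)$ changes only the entry $(i,i)$, by $\pm1/q_i$. For $i<j$, the pair $(e_i+e_j,q_j)$ changes the entry $(i,j)$ by $\pm1/q_i$, and otherwise only diagonal entries. These changes generate the finite group of all symmetric forms. Perform the finitely many stabilizations first, and then twist repeatedly to reach $b=0$.
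\end{proof}

Suppose $\psi$ vanishes on the components of $L$. A $\psi$-closure $Y$ of $M$ then gives a closure $Y_\ep$ of each $M_\ep(L)$, adapted in the same sense to the induced homomorphism. Proposition \ref{prop:split}, with the bundle set $\alpha+\eta+\omega$, gives an $A$-graded hypercube.

\begin{proposition}\label{prop:invariance}
Up to equivalence and one overall shift, this $A$-graded hypercube depends only on $(M,\ga,L,\psi)$ and on the class of $\omega$ in $H_1(M^\circ,\pa M;\F)$. For fixed $\omega$, the equivalences are composites of maps induced by cobordisms that are products over $M$, and of their homotopy inverses.
\end{proposition}

\begin{proof}
We use three moves, the last two of which follow \cite[\S7.4]{KM10}. Each gives a morphism of hypercubes by (H1), possibly after inserting a cycle representing an element $\xi$ on an extra incoming end. We check that on every vertex it is an isomorphism of the spaces $V$, homogeneous of a degree that does not depend on $\ep$. Lemma \ref{lem:algebra}(3) then gives the equivalence of graded hypercubes.

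An excision cobordism is homotopy equivalent to $Y$ and $Z$ glued along the cutting surface. So it is an $A$-cobordism whenever the two homomorphisms agree on that surface.

\smallskip\noindent\emph{Move 1: change of bundle set.}
A mod $2$ homology of bundle sets in $Y\setminus N(L)$ gives a bundle set on $I\times Y$. This is an $A$-cobordism of triples, so the vertex maps are isomorphisms of degree zero. Changes of metric and perturbation are included in this move.

\smallskip\noindent\emph{Move 2: regluing.}
Suppose two $\psi$-closures $Y,Y'$ have the same $\wM$, the same homomorphism on $H_1(\wM)$, and the same point $t$. The data $h,\eta,T$ may differ. Up to Move 1, $Y'$ is obtained from $Y$ by excision along $R$ with a mapping torus $Z$. The monodromy is the difference of the two gluing maps, and the bundle set is the circle through $t$ together with a $1$-manifold on a fiber. The monodromy preserves $\phi|_R$, so $Z$ is an $A$-manifold with $\phi=0$ on that circle. It is isotropic, because $b_Y+b_Z=b_{Y'}$. By (I4), $V(Z)$ is spanned by one element $\xi$, which is necessarily homogeneous. By (I4) and Proposition \ref{prop:grading}(2), the vertex maps are isomorphisms of degree $\deg\xi$.

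\smallskip\noindent\emph{Move 3: stabilization by $E$.}
Let $c,d\subset T$ be curves meeting once and avoiding $t$. By Move 2 we may assume $\eta=d$. Put $R_Z=E(0,0)\#E$, let $c',d'$ be the standard curves in the first summand, and let $Z=R_Z\times S^1$. Give $Z$ the bundle set $d'$, and put $\phi=0$ on the circle factor. It is admissible, and it is free because $H_1(Z)$ has no torsion. Excision along $c\times S^1$ and $c'\times S^1$ produces the stabilized closure $Y'$, with surface $R'$. It is isotropic by cobordism invariance. It is standard, with $T$ a neighborhood of $c$ and the curve formed from $d$ and $d'$.

By (I4), the excision map $I(Y)_2\otimes I(Z)_2\to I(Y')_2$ is an isomorphism. It intertwines $\mu(R)\otimes1+1\otimes\mu(R_Z)$ with $\mu(R')$. Let $U\subset I(Z)_2$ be the generalized eigenspace for the largest eigenvalue of $\mu(R_Z)$. Applying the same excision to $R\times S^1$ in place of $Y$ shows, by (I1) and (I4), that this eigenvalue is $2g(R')-2g(R)$ and that $\dim U=1$. Since all $\mu$-operators preserve $U$, a generator $\xi$ is homogeneous. By the bound in (I1), the excision map restricts to isomorphisms $V(Y_\ep)\otimes U\to V(Y'_\ep)$. They have degree $\deg\xi$ by Proposition \ref{prop:grading}(2).

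\smallskip\noindent\emph{Connecting two closures.}
Take two $\psi$-closures with auxiliary surfaces $F$ and $F'$, and let $b$ be the number of components of $\ga$. Choose disjoint arcs $\delta_1,\dots,\delta_{b-1}\subset F$ joining one boundary component to the others. Choose disjoint arcs $\delta_i'\subset F'$ with the same endpoints. Regular neighborhoods of the boundary together with these arcs are identified with one planar surface $F_0$. The two extensions of $\psi$ to $M\cup(F_0\times[-1,1])$ differ by the image of a class in $H^1(F_0,\ga;A)\cong A^{b-1}$, with value $u_i$ on the $i$th arc.

Stabilize $F'$ by the tori $E(u_i,0)$. Band sum each $\delta'_i$ with the first curve of the corresponding torus, suitably oriented. The arcs can be kept disjoint, because their complement is connected. The two extensions now agree on $M\cup(F_0\times[-1,1])$.

The complements of $F_0$ in $F$ and $F'$ have connected boundary. Capping them gives closed $A$-surfaces $E$ and $E'$. Stabilize $F$ by $E'$ and $F'$ by $E$. Since $E\#E'\cong E'\#E$, there is a diffeomorphism of the new auxiliary surfaces, fixing the boundary, that identifies the two homomorphisms on $H_1(\wM)$. After an isotopy it also identifies neighborhoods of the points $t$. Move 2 finishes the comparison.

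Finally, suppose $\omega$ and $\omega'$ have the same class in $H_1(M^\circ,\pa M;\F)$. Then $\omega+\omega'$ is homologous in $M^\circ$ to a cycle in $\pa M$. The space $\pa M\cup(F\times[-1,1])$ is homotopy equivalent to $\oR_+\cup_F\oR_-$. As $F$ is connected, its first homology is generated by that of $\oR_\pm$. Thus $\omega+\omega'$ is homologous in $Y\setminus N(L)$ to a cycle on $R$. Move 1 trades the difference for a change of $\eta$, and Move 2 undoes that change.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Let $\psi\colon H_1(M)\to G$ be the quotient map, and choose a $\psi$-closure by Lemma \ref{lem:exist}. Proposition \ref{prop:split} gives the $G$-graded hypercube. Theorem \ref{thm:cube} identifies its first page, first differential and target. Proposition \ref{prop:invariance} gives property (3).

For property (2), apply the construction with the empty link, $A=H_1(M)$ and $\psi=\id$. It gives an $H_1(M)$-grading on $SHI(M,\ga)_\omega$ for every $\omega$, invariant up to isomorphism and shift. A closure for $\id$ becomes a closure for any $\psi\colon H_1(M)\to A$ by pushing forward. By Propositions \ref{prop:grading}(1) and \ref{prop:invariance}, the grading defined by any $\psi$-closure is therefore isomorphic, up to shift, to the push-forward of the $H_1(M)$-grading. The same applies to each $M_\ep(L)$, and this covers all the groups in the spectral sequence.

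It remains to compare with surface gradings. Up to shift, the multi-grading of $S_1,\dots,S_k$ is given by the eigenvalues of $\mu(\overline S_l)$, where $\overline S_l$ extends a stabilization of $S_l$ to a common closure \cite{Li21,GL23}, \cite[\S4]{TY26}. This closure can be chosen standard, by giving $F$ an extra handle away from the surfaces. Intersection with the $\overline S_l$ makes it a free $\Z^k$-manifold. It is thus a $\psi_S$-closure, where $\psi_S\colon H_1(M)\to\Z^k$ is intersection with the $S_l$. Its eigenvalue grading is half the surface multi-grading, which is therefore a push-forward of the $H_1(M)$-grading.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:twisted} with $\omega=\omega_L$ from Lemma \ref{lem:bundle}. The class of $\omega_L$ in $H_1(M^\circ,\pa M;\F)$ depends only on $L$, which gives property (3). By Lemma \ref{lem:bundle} and Proposition \ref{prop:invariance} for the empty link, there are isomorphisms
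\[
SHI(M_\ep(L),\ga)_{\omega_L}\cong SHI(M_\ep(L),\ga),\qquad SHI(M,\ga)_{\omega_L+L}\cong SHI(M,\ga)
\]
that preserve the gradings by first homology up to shift. This gives (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
The reduction of $\psi_S$ modulo $\Lambda$ factors through $G$. Push the $G$-grading forward to $\Z^k/\Lambda$ and multiply by $2$. The assertions follow from property (2) and the last paragraph of the proof of Theorem \ref{thm:twisted}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:framed}]
For any bundle set $\omega\subset Y\setminus L$, Scaduto's theorem \cite{Sca15} gives a spectral sequence over $\Z$ from $\bigoplus_\ep I^\sharp(Y_\ep(L),\omega)$ to $I^\sharp(Y,\omega+L)$. Up to isomorphism, each group depends only on the mod $2$ homology class of its bundle set. Take $\omega=\omega_L$. By Lemma \ref{lem:bundle}, all these classes vanish.
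\end{proof}

\begin{remark}\label{rem:TY}
Let $\omega=\varnothing$, and let the $S_l$ avoid $L$. In a standard closure, the generalized eigenspaces of \cite{TY26} are direct summands of $C(Y,L)$ with the same vertex homologies as our summands for $\psi_S$. By Lemma \ref{lem:algebra}(3) they are equivalent to ours. So they do not depend on the chain-level $\mu$-operators or on the homotopies between them, and Proposition \ref{prop:invariance} compares different standard closures.

Any other closure is related to a standard one by the canonical maps of \cite{BS15}. These are composites of cobordism maps supported outside $M$ and their inverses, and they preserve the surface gradings by \cite{Li21,GL23}. So (H1) and Lemma \ref{lem:algebra} apply to them in the same way.
\end{remark}

\subsection{Optimality of the modulus}

\begin{example}\label{ex:sharp}
Let $M=S^1\times D^2$, and let $L=K$ be the core, with meridian $m$ and a framing $\ell$. Let $\ga$ consist of two curves of slope $2\ell+m$. The slopes $\ell$ and $\ell+m$ each meet this slope once, so $M_0(L)$ and $M_1(L)$ are product sutured manifolds and have $SHI\cong\C$. Let $D$ be a meridian disk meeting $\ga$ four times. Decomposing along $\pm D$ gives a product ball. By the properties of the surface grading \cite[\S4.1]{TY26}, $SHI(M,\ga)\cong\C^2$, with one generator in each of the gradings $\pm1$. Here $H_1(M^\circ,\pa M;\F)=0$, so we may take $\omega_L=\varnothing$.

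The cube filtration of the target has one proper nonzero step. It is the line
\[
\mathcal F=\ker\big(SHI(M,\ga)_K\to SHI(M_0(L),\ga)\big).
\]
The trace of $K$ on $M$ is a $4$-ball, so the bundle set of this map is determined up to homology by its boundary. We claim that $\mathcal F$ is not homogeneous for the grading of $D$.

Suppose it is, in some $\psi_D$-closure. The isomorphisms of Proposition \ref{prop:invariance} for the empty link come from cobordisms that are products over $M$, so they commute with the $2$-handle map up to sign. They also preserve the grading up to shift. Hence $\mathcal F$ is the upper summand in every $\psi_D$-closure, or the lower summand in every one. However, the involution $(z,w)\mapsto(\bar z,\bar w)$ preserves the orientation of $M$, the framed knot $K$, and a suitably placed $\ga$, and it takes $\psi_D$ to $-\psi_D$. Precomposing the embedding of $M$ with it and negating $\phi$ gives a $\psi_D$-closure with the same line $\mathcal F$ and the two summands in the opposite order. This is a contradiction.

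Now let $S$ consist of $d\ge1$ parallel copies of $D$, stabilized if necessary to be admissible. Then $S\cdot K=\pm d$, and the two generators have surface gradings differing by $2d$. The line $\mathcal F$ is spanned by a vector with nonzero components in both gradings. So the filtration of the target is compatible with the surface grading modulo $2d'$ only if $d'$ divides $d$. In particular, it is not compatible with the unreduced grading.
\end{example}

\begin{thebibliography}{BLSY26}

\bibitem[BD95]{BD95} P. J. Braam and S. K. Donaldson, \emph{Floer's work on instanton homology, knots and surgery}, The Floer memorial volume, Progr. Math. 133, Birkh\"auser, 1995, 195--256.

\bibitem[Blo11]{Blo11} J. M. Bloom, \emph{A link surgery spectral sequence in monopole Floer homology}, Adv. Math. 226 (2011), 3216--3281.

\bibitem[BLSY26]{BLSY26} J. A. Baldwin, Z. Li, S. Sivek and F. Ye, \emph{A spectral sequence from knot Floer homology to instanton knot homology}, arXiv:2612.26867.

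\bibitem[BS15]{BS15} J. A. Baldwin and S. Sivek, \emph{Naturality in sutured monopole and instanton homology}, J. Differential Geom. 100 (2015), 395--480.

\bibitem[BS21]{BS21} J. A. Baldwin and S. Sivek, \emph{Framed instanton homology and concordance}, J. Topol. 14 (2021), 1113--1175.

\bibitem[BS23]{BS23} J. A. Baldwin and S. Sivek, \emph{Instantons and L-space surgeries}, J. Eur. Math. Soc. 25 (2023); arXiv:1910.13374.

\bibitem[Flo90]{Flo90} A. Floer, \emph{Instanton homology, surgery, and knots}, Geometry of low-dimensional manifolds 1, London Math. Soc. Lecture Note Ser. 150, 1990, 97--114.

\bibitem[FS96]{FS96} R. Fintushel and R. J. Stern, \emph{The blowup formula for Donaldson invariants}, Ann. of Math. 143 (1996), 529--546.

\bibitem[GL23]{GL23} S. Ghosh and Z. Li, \emph{Decomposing sutured monopole and instanton Floer homologies}, Selecta Math. 29 (2023); arXiv:1910.10842.

\bibitem[GZ]{GZ} S. Ghosh and I. Zemke, \emph{Connected sums and directed systems in knot Floer homologies}, preprint.

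\bibitem[KM10]{KM10} P. B. Kronheimer and T. S. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010), 301--364.

\bibitem[KM11]{KM11} P. B. Kronheimer and T. S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011), 97--208.

\bibitem[Li21]{Li21} Z. Li, \emph{Knot homologies in monopole and instanton theories via sutures}, J. Symplectic Geom. 19 (2021).

\bibitem[Liv85]{Liv85} C. Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. 32 (1985), 249--255.

\bibitem[LY22]{LY22} Z. Li and F. Ye, \emph{Instanton Floer homology, sutures, and Heegaard diagrams}, J. Topol. 15 (2022); arXiv:2010.07836.

\bibitem[LY24]{LY24} Z. Li and F. Ye, \emph{An enhanced Euler characteristic of sutured instanton homology}, Int. Math. Res. Not. 2024, no. 4, 2873--2936.

\bibitem[Mu\~n99]{Mun99} V. Mu\~noz, \emph{Ring structure of the Floer cohomology of $\Sigma\times S^1$}, Topology 38 (1999), 517--528.

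\bibitem[OS05]{OS05} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005), 1--33.

\bibitem[Pre26]{Pre26} \emph{Sutured instanton homology is isomorphic to sutured Heegaard Floer homology}, preprint, arXiv:2612.38353.

\bibitem[Sca15]{Sca15} C. W. Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. 8 (2015), 744--810.

\bibitem[TY26]{TY26} L. Tang and F. Ye, \emph{Eigendecomposition for instantons via $\infty$-category}, arXiv:2611.30364.

\bibitem[Ye26]{Ye26} F. Ye, \emph{An $\infty$-categorical TQFT from instantons}, arXiv:2606.29902.

\end{thebibliography}

\end{document}
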